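\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Stable and unstable towers for the Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge2$ we construct a domain in $\C^n$ whose universal covering is infinite cyclic and has a Bergman metric, while no finite covering carries a nonzero $L^2$ holomorphic $n$-form. A variant shows that the convergence of Bergman metrics, attributed to Kazhdan by Yau, fails on general complex manifolds. In the positive direction, every tower of coverings on a Zariski open subset of a compact K\"ahler manifold is Bergman stable. As a consequence, the hypothesis on the top manifold in the stability theorem of Chen and Fu can be dropped when the Ricci curvature is bounded below. In general it can be replaced by a much weaker one.
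\end{abstract}

\maketitle

\section{Introduction}

The Bergman kernel of a complex manifold is the reproducing kernel of its square integrable holomorphic forms of top degree. It depends on the complex structure alone. It is therefore natural to ask whether the kernel of an infinite covering can be recovered from the kernels of the finite coverings below it.

Let a group $\Gamma$ act freely and properly discontinuously by automorphisms on a connected complex manifold $\tM$ of dimension $n$. Let $\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$ be normal subgroups of finite index with trivial intersection. The manifolds $M_j=\tM/\Gamma_j$ form a \emph{tower of coverings} with \emph{base} $M=M_1$ and \emph{top} $\tM$. The top need not be simply connected. The tower is \emph{Bergman stable} if the Bergman kernels of the $M_j$, lifted to $\tM$, converge locally uniformly to that of $\tM$. The Bergman metrics then converge wherever the limit kernel is positive.

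The question goes back to Kazhdan \cite{Ka}. Yau \cite{Yau} recorded, with attribution to Kazhdan, the statement that the Bergman metrics converge for towers on any complex manifold; see \cite[\S1]{CF}. For a compact base, stability was proved by Rhodes \cite{Rh} for Riemann surfaces of genus at least two and their universal coverings, and by Donnelly \cite{Don} under a spectral hypothesis. Baik, Shokrieh and Wu \cite{BSW} treated compact Riemann surfaces with an arbitrary top, and Yoo and Yum \cite{YY} treated all compact K\"ahler manifolds. Ohsawa \cite{Oh} showed that normality of the subgroups cannot be omitted.

Less is known for a noncompact base. Yeung \cite{Ye} treated K\"ahler manifolds of finite volume, under conditions on the curvature and injectivity radius, when the universal covering has no $L^2$ holomorphic $p$-forms for $p<n$. Wang \cite{Wa} gave effective results for K\"ahler hyperbolic manifolds. The main theorem of Chen and Fu \cite[Theorem~1.3]{CF} asserts stability for a complete K\"ahler manifold $(M,\omega)$ under the following two conditions.
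\begin{enumerate}
\item[(A)] Outside a compact subset of $M$ there is a $C^2$ function $\psi$ with
\[
C^{-1}\omega\le\ddb\psi\le C\omega,\qquad i\partial\psi\wedge\bar\partial\psi\le C\,\ddb\psi .
\]
\item[(B)] A function $\widetilde\psi$ satisfying the same inequalities exists on all of $\tM$.
\end{enumerate}

Our first result is that the general statement is false.

\begin{theorem}\label{th:ex}
For every $n\ge2$ there are domains $\Omega_0,\Omega_1\subset\C^n$ with fundamental group $\Z$, whose universal coverings have everywhere positive Bergman kernels and positive definite Bergman metrics, and which have the following properties.
\begin{enumerate}
\item[(i)] The Bergman kernel of every finite covering of $\Omega_0$ vanishes identically.
\item[(ii)] Every finite covering of $\Omega_1$ of degree at least $3$ has a Bergman metric, but no sequence of these metrics converges to the Bergman metric of the universal covering.
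\end{enumerate}
In particular, no tower on $\Omega_0$ or $\Omega_1$ with simply connected top is Bergman stable.
\end{theorem}

The restriction $n\ge2$ is necessary; see Proposition~\ref{prop:rs}. For the manifolds of algebraic geometry, on the other hand, no hypothesis is needed. The next theorem extends \cite{YY} to noncompact bases, where the coverings may ramify arbitrarily at infinity.

\begin{theorem}\label{th:zar}
Let $M$ be a Zariski open subset of a compact complex manifold that is bimeromorphic to a K\"ahler manifold; for example, let $M$ be quasi-projective. Then every tower of coverings on $M$ is Bergman stable.
\end{theorem}

With its help we improve the theorem of Chen and Fu. Let $\psi_\infty$ be the upper limit of $\psi(x)$ as $x$ leaves the compact subsets of $M$. Put $\psi_\infty=-\infty$ if $M$ is compact.

\begin{theorem}\label{th:main}
Let $M$ be a complete K\"ahler manifold satisfying {\rm(A)}.
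\begin{enumerate}
\item[(i)] If $\psi_\infty=\pm\infty$, then every tower of coverings on $M$ is Bergman stable. One of these two alternatives always holds if the Ricci curvature of $M$ is bounded below.
\item[(ii)] Whatever the value of $\psi_\infty$, a tower is Bergman stable if $\tM$ has no nonzero $L^2$ harmonic $(n,1)$-form. This is the case if $\tM$ carries a negative $C^2$ plurisubharmonic function that is strictly plurisubharmonic at one point.
\end{enumerate}
\end{theorem}

Under (B), the function $-e^{-\eps\widetilde\psi}$ is strictly plurisubharmonic for small $\eps>0$. Hence (ii) contains \cite[Theorem~1.3]{CF}. We do not know whether the hypothesis in (ii) can be dropped when $\psi_\infty$ is finite. The domains in Theorem~\ref{th:ex} are not pseudoconvex, and we leave open whether an unstable tower exists on a complete K\"ahler manifold or on a compact non-K\"ahler manifold.

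The proof of Theorem~\ref{th:ex} is explicit. It rests on a weight on $\C$ whose $s$-th power has a nontrivial Bergman space for almost every $s>0$, but for no rational $s$. The proof of Theorem~\ref{th:zar} needs no spectral gap. We cut off holomorphic forms near infinity as \emph{closed} forms, and then apply L\"uck's approximation theorem \cite{L1} to a compact piece of $M$. The use of Betti number approximation for a compact base is taken from \cite[\S4]{CF} and \cite{BSW,YY}.

Section~\ref{sec:pre} contains two criteria for stability. Theorems~\ref{th:ex}, \ref{th:zar} and \ref{th:main} are proved in Sections~\ref{sec:ex}, \ref{sec:zar} and \ref{sec:main}, and Section~\ref{sec:app} gives applications. The letter $C$ stands for positive constants that may change from line to line. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ for $f\lesssim g\lesssim f$. Results of \cite{CF} are numbered as in the arXiv version.

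\section{Preliminaries}\label{sec:pre}

We write $A^2(X)$ for the space of $L^2$ holomorphic $n$-forms on $X$ and $K_X$ for its Bergman kernel. On the diagonal we regard $K_X$ as a volume form of total mass $\dim A^2(X)$. Let $p\colon\tM\to M$, $p_j\colon\tM\to M_j$ and $q_j\colon M_j\to M$ be the projections, and let $N_j=[\Gamma:\Gamma_j]$. Metrics on coverings are always lifted from $M$.

The map $p_j$ is injective on any given compact set once $j$ is large. A compactly supported $L^2$ form $u$ on $\tM$ therefore pushes down, for large $j$, to a form $u^{(j)}$ on $M_j$ of the same norm. Given closed spaces $S_j$ of $L^2$ forms on $M_j$, put
\[
\delta_S(u)=\limsup_{j\to\infty}\dist(u^{(j)},S_j).
\]
This is a seminorm bounded by $\|u\|$, so it extends continuously to all $L^2$ forms on $\tM$. We call $u$ \emph{approximable by $S_j$} if $\delta_S(u)=0$. The approximable forms make up a closed subspace.

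\begin{lemma}\label{lm:crit}
If every $f\in A^2(\tM)$ is approximable by $A^2(M_j)$, then the tower is Bergman stable.
\end{lemma}

\begin{proof}
Fix $z\in\tM$ and $f\in A^2(\tM)$ with $\|f\|=1$. Let $u$ be $f$ truncated to a compact neighborhood of $z$ so large that $\|f-u\|<\eps$. For large $j$ there is $f_j\in A^2(M_j)$ with $\|f_j-u^{(j)}\|<\eps$. Then $\|f_j\|\le1+\eps$, and the mean value inequality on a fixed coordinate ball gives $|p_j^*f_j(z)-f(z)|\lesssim\eps$. Hence $\liminf p_j^*K_{M_j}(z)\ge K_{\tM}(z)$.

The inequality $\limsup p_j^*K_{M_j}(z)\le K_{\tM}(z)$ holds for every tower \cite[Proposition~2.2]{CF}. Finally, the kernels $p_j^*K_{M_j}(z,w)$ are locally uniformly bounded and holomorphic in $(z,\bar w)$. They form a normal family, and each limit is determined by its values on an open piece of the diagonal.
\end{proof}

A closed pluripolar set does not disconnect any domain, and $L^2$ holomorphic $n$-forms extend across it \cite{Si}. By the last step of the proof above, \emph{removing such a set from $M$ does not affect the stability of a tower}.

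Now let $M$ be complete. Let $E_j$ and $E$ be the spectral measures of the Hodge Laplacian $\Delta$ on $M_j$ and $\tM$. They act on forms of a fixed degree, or of a fixed bidegree if $M$ is K\"ahler. The next lemma is a variant of arguments in \cite{Don} and \cite[\S6]{CF}.

\begin{lemma}\label{lm:spec}
{\rm(i)} Let $L\subset M$ be compact and $L_j=q_j^{-1}(L)$. Let $F\subset\tM$ be a relatively compact Borel set that $p$ maps bijectively onto $L$. Then
\[
\lim_{\lambda\to0}\limsup_{j\to\infty}N_j^{-1}\tr\big(1_{L_j}E_j[0,\lambda]\big)\le\tr\big(1_FE\{0\}\big).
\]
{\rm(ii)} Suppose that
\begin{equation}\label{eq:small}
\lim_{\lambda\to0}\limsup_{j\to\infty}N_j^{-1}\rank E_j(0,\lambda]=0 .
\end{equation}
Then every $L^2$ harmonic form on $\tM$ is approximable by the $L^2$ harmonic forms on $M_j$.
\end{lemma}

\begin{proof}
(i) Choose a real even Schwartz function $\varphi$ with $\varphi(0)=1$ whose Fourier transform is supported in $[-1,1]$. The operator $\varphi(R\sqrt\Delta)$ enlarges supports by a distance at most $R$ \cite{CGT}. Thus for fixed $R$ and large $j$ the Hilbert--Schmidt norms satisfy
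\[
N_j^{-1}\|\varphi(R\sqrt\Delta)1_{L_j}\|_{HS}^2=\|\varphi(R\sqrt\Delta)1_F\|_{HS}^2 .
\]
The left side is at least $N_j^{-1}\tr(1_{L_j}E_j[0,\lambda])\inf_{x^2\le\lambda}\varphi(Rx)^2$. By interior elliptic estimates, the measure $\tr(1_FE(\cdot))$ has polynomial growth. So the right side tends to $\tr(1_FE\{0\})$ as $R\to\infty$. Let $j\to\infty$, then $\lambda\to0$, then $R\to\infty$.

(ii) Let $u$ be harmonic, and choose $v$ with compact support and $\|u-v\|<\eps$. Suppose that each fiber of $p$ meets $\supp v$ in at most $m$ points. Every unit vector $e$ on $M_j$ then satisfies
\[
\sum_{\gamma\in\Gamma/\Gamma_j}|\langle e,\gamma^*v^{(j)}\rangle|^2\le m\|v\|^2 .
\]
The projection $P=E_j(0,\lambda]$ commutes with $\Gamma/\Gamma_j$. Summing over an orthonormal basis of its range gives $N_j\|Pv^{(j)}\|^2\le m\|v\|^2\rank P$. By \eqref{eq:small} we can fix $\lambda$ so that $\|Pv^{(j)}\|<\eps$ for large $j$.

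By completeness there is a cut-off $w=\chi u$ with compact support such that $\|u-w\|<\eps$ and $\|dw\|^2+\|d^*w\|^2<\lambda\eps^2$. For large $j$ we have $\|Pw^{(j)}\|<3\eps$ and $\|E_j(\lambda,\infty)w^{(j)}\|<\eps$. Thus $w^{(j)}$ is within $4\eps$ of a harmonic form.
\end{proof}

\section{Hartogs domains}\label{sec:ex}

In this section we prove Theorem~\ref{th:ex}. Taking products with a polydisc, we may assume $n=2$. Forcing zeros by logarithmic poles of a Hartogs weight is a familiar device; see for instance \cite{Ju}.

Fix $c\in\{0,1\}$. Choose rational numbers $s_k>c$ for $k\ge2$, with $s_2=2$ and $1/k\le s_k\le k$, so that every rational number greater than $c$ occurs infinitely often. For $w\in\C$ put $m_k=2^{k^2}$, $u_k=(w/4^k)^{m_k}$, and
\[
\phi(w)=\sum_{k\ge2}\Big(\frac1{s_k}\log|1-u_k|-\frac1{k^4}\log(1+|u_k|)\Big).
\]
Since $\sum k|u_k|$ converges locally uniformly, $\phi\colon\C\to[-\infty,\infty)$ is continuous. Define
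\[
\Omega_c=\{(t,w):0<|t|<e^{-\phi(w)}\},\qquad
\widetilde\Omega_c=\{(z,w):\operatorname{Re}z<-\phi(w)\}.
\]
The domain $\widetilde\Omega_c$ has convex fibers and the continuous section $z=-1-\max(\phi,0)$, so it is contractible. Hence $t=e^z$ makes it the universal covering of $\Omega_c$, with group $2\pi i\Z$.

For $s>0$, let $B_s$ be the space of entire functions $a$ with
\[
\|a\|_s^2=\int_\C|a|^2e^{-2s\phi}\,dA<\infty .
\]
Put
\[
\theta_k=\frac s{s_k}-\Big\lfloor\frac s{s_k}\Big\rfloor,\qquad
a_s=\prod_{k\ge2}(1-u_k)^{\lfloor s/s_k\rfloor}.
\]
The functions $a_s$ are entire, and they are locally uniformly bounded for bounded $s$.

\begin{lemma}\label{lm:weight}
{\rm(i)} If $s$ is rational and $s>c$, then $B_s=0$.

{\rm(ii)} For almost every $s>0$, and for every $s\in(0,c)$, we have $B_s\supset a_s\,\C[w]$.
\end{lemma}

\begin{proof}
Constants may depend on $s$. We have
\[
H:=|a_s|^2e^{-2s\phi}=\prod_k h_k,\qquad h_k=|1-u_k|^{-2\theta_k}(1+|u_k|)^{2s/k^4}.
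\]
The annuli $R_k=\{4^k/2\le|w|<2\cdot4^k\}$ cover $\{|w|\ge8\}$. On $R_k$ we have $|u_l|\le2^{-m_l}$ for $l>k$, and $2^{m_l}\le|u_l|\le4^{km_l}$ for $l<k$. Therefore, uniformly in $k$,
\begin{equation}\label{eq:H}
H\approx h_k\prod_{l<k}|u_l|^{2s/l^4-2\theta_l}\qquad\text{on }R_k .
\end{equation}

(i) Let $a\in B_s$. The zeros of $1-u_k$ are simple and lie on $|w|=4^k$. At each of them, integrability forces $a$ to vanish to an order greater than $s/s_k-1$, hence to order at least $\lfloor s/s_k\rfloor$. So $a=a_sb$ with $b$ entire and $\int|b|^2H<\infty$.

Consider the infinitely many $k$ with $s_k=s$. For these, $\theta_k=0$. On the annulus $R_k'=\{\frac32\cdot4^k\le|w|<2\cdot4^k\}$, formula \eqref{eq:H} and the bound $\sum_{l<k}m_l\le2m_{k-1}$ give
\[
\log H\ge 2s\log(3/2)\,k^{-4}m_k-4k\,m_{k-1}\log4-C .
\]
The right side tends to infinity, because $m_k=2^{2k-1}m_{k-1}$. Hence $\int_{R_k'}|b|^2\to0$ along these $k$. The circular means of $|b|^2$ are nondecreasing, so $b=0$.

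(ii) Suppose that
\begin{equation}\label{eq:good}
k^{-3}\le\theta_k\le1-k^{-3}\qquad\text{for all large }k .
\end{equation}
The set of $s\in(0,S)$ that violate the $k$-th inequality has measure at most $2(S+2k)k^{-3}$. So \eqref{eq:good} holds for almost every $s$, by the Borel--Cantelli lemma. It also holds for $0<s<c$, since then $s/k\le\theta_k\le s<1$.

By \eqref{eq:good}, $2s/l^4\le\theta_l$ for all large $l$. In the product in \eqref{eq:H}, the finitely many other factors contribute at most $C^k$. The remaining factors are at most $1$, and the one with $l=k-1$ is at most $2^{-m_{k-1}/k^3}$.

For large $k$ we also have $h_k\le|1-u_k|^{-2\theta_k}(1+|u_k|)^{\theta_k}$. Where $|1-u_k|\ge1/2$, this is at most $10$. On the rest of $R_k$ we use the $m_k$-to-one substitution $u=u_k$, for which $dA(w)=16^km_k^{-2}|u|^{2/m_k-2}dA(u)$. It follows that
\[
\int_{R_k}h_k\lesssim\frac{16^k}{1-\theta_k}\le16^kk^3 .
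\]
For a polynomial $b$ we conclude that $\int_{R_k}|b|^2H\le C^k2^{-m_{k-1}/k^3}$ for large $k$, which is summable. As every $\theta_k$ is less than $1$, $H$ is also locally integrable.
\end{proof}

We identify a form $F\,dz\wedge dw$ with the function $F$, and write $z=x+iy$.

\emph{The finite coverings.} The covering of degree $N$ is $\widetilde\Omega_c/2\pi iN\Z$. A holomorphic function on it has a Laurent expansion $F=\sum_{s\in\Z/N}b_s(w)e^{sz}$ with entire coefficients, and
\[
\|F\|^2=2\pi N\sum_s\int_\C|b_s|^2\int_{-\infty}^{-\phi}e^{2sx}\,dx\,dA .
\]
This is finite only if $b_s=0$ for $s\le0$ and $b_s\in B_s$ for $s>0$. By Lemma~\ref{lm:weight}(i), only exponents $0<s\le c$ survive. For $c=0$ this proves assertion (i) of the theorem.

For $c=1$, the Bergman kernel function of the covering has the form
\begin{equation}\label{eq:KN}
K_N=\sum_{s\in(0,1]\cap\Z/N}\kappa_{N,s}(w)e^{2sx},\qquad\kappa_{N,s}\ge0 .
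\end{equation}
If $N\ge3$, the functions $e^{z/N}$, $e^{2z/N}$ and $we^{z/N}$ are square integrable by Lemma~\ref{lm:weight}(ii). So $K_N>0$ and the Bergman metric is positive definite.

\emph{The universal covering.} By Lemma~\ref{lm:weight}(ii), every interval $[\alpha,\beta]\subset(0,\infty)$ contains a set $S$ of positive measure on which $\|a_s\|_s+\|wa_s\|_s$ is bounded. For a bounded measurable function $\mu$ on $S$, put
\[
F_\mu(z,w)=\int_S\mu(s)\,a_s(w)e^{sz}\,ds .
\]
This function is entire. Plancherel's theorem in $y$ gives
\[
\int_{\widetilde\Omega_c}|F_\mu|^2=\pi\int_S|\mu(s)|^2\|a_s\|_s^2\,\frac{ds}s<\infty ,
\]
and in the same way $wF_\mu\in L^2$.

Let $(z_0,w_0)\in\widetilde\Omega_c$. At most one $k$ has $u_k(w_0)=1$, so $a_s(w_0)\ne0$ for all small $s$. Take $\beta$ small. We can then choose $\mu$ with $F_\mu(z_0,w_0)\neq0$, and $\mu'$ with $F_{\mu'}=0$ and $\partial_zF_{\mu'}\ne0$ at $(z_0,w_0)$. The three functions $F_\mu$, $F_{\mu'}$ and $(w-w_0)F_\mu$ show that the kernel function $K$ of $\widetilde\Omega_c$ is positive and that its Bergman metric is positive definite.

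\emph{Divergence of the metrics for $c=1$.} Take $w_0=16$, so that $u_2(w_0)=1$. The line $w=w_0$ lies in $\widetilde\Omega_1$, and $a_s(w_0)\ne0$ for $0<s<2$. On this line $\log K$ and $\log K_N$ are convex functions of $x$ alone. The $dz\,d\bar z$ coefficients of the metrics are one quarter of their second derivatives. By \eqref{eq:KN}, $0\le\partial_x\log K_N\le2$, so
\[
\int_\R\partial_x^2\log K_N\,dx\le2 .
\]
Now take $[\alpha,\beta]\subset(0,2)$ and $\mu(s)=\overline{a_s(w_0)}$. Then
\[
K(x,w_0)\gtrsim|F_\mu(x,w_0)|^2\gtrsim\min(e^{2\alpha x},e^{2\beta x}).
\]
Choosing first $\alpha$ near $2$ and then $\beta$ near $0$, we see that the slope of $\log K$ has limit at least $4$ at $+\infty$ and at most $0$ at $-\infty$. Thus $\int_\R\partial_x^2\log K\,dx\ge4$. By Fatou's lemma, no sequence of the metrics converges, even pointwise, to the metric of $\widetilde\Omega_1$. This proves Theorem~\ref{th:ex}.

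\section{Zariski open sets}\label{sec:zar}

Let $Z_j$ be the space of $L^2$ forms on $M_j$, of a given degree, that are closed as currents. We say that a form on $\tM$ is \emph{supported over a compact set} if the image of its support in $M$ is relatively compact.

We use L\"uck's theorem \cite{L1}, together with Dodziuk's $L^2$ de Rham theorem \cite{Dod}, in the following form. For a tower on a closed Riemannian manifold, the normalized Betti numbers $b_k(M_j)/N_j$ converge to $\tr(1_FE\{0\})$, where $F$ is a fundamental domain. For a top that is not simply connected, see \cite[Theorem~4.6]{BSW}.

\begin{lemma}\label{lm:luck}
For any tower on a Riemannian manifold $M$, a closed $L^2$ form $\alpha$ on $\tM$ that is supported over a compact set is approximable by $Z_j$.
\end{lemma}

\begin{proof}
Suppose first that $M$ is closed. L\"uck's theorem and Lemma~\ref{lm:spec}(i) with $L=M$ give \eqref{eq:small}. So $L^2$ harmonic forms are approximable by $Z_j$. The forms $d\beta$ with $\beta\in C_0^\infty(\tM)$ are clearly approximable. Together these span a dense subspace of the closed $L^2$ forms.

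In general, choose a compact smooth domain $B\subset M$ whose interior contains the closure of $p(\supp\alpha)$. Let $Y$ be its double and $r$ the reflection. Give $Y$ an $r$-invariant metric; on $B$ it is comparable to the given one. The coverings of $B$ double to coverings $Y_j$ and $\widetilde Y$, and $r$ lifts to them.

Extend $\alpha$ by zero to $\widetilde Y$. Apply the first case to each component of $\widetilde Y$, with its stabilizer $\Gamma'$ and the subgroups $\Gamma'\cap\Gamma_j$. This shows that $\alpha$ is approximable by closed forms on $Y_j$.

Let $u$ be a truncation of $\alpha$ to a compact set, with $\|\alpha-u\|<\eps$. For large $j$ there are closed forms $\beta_j$ on $Y_j$ with $\|\beta_j-u^{(j)}\|<\eps$, and we may take them smooth. The form $\beta_j-r^*\beta_j$ pulls back to zero on the boundary of $q_j^{-1}(B)$. Restrict it to $q_j^{-1}(B)$ and extend it by zero to $M_j$. By Stokes' formula the result lies in $Z_j$, and it is within $C\eps$ of $u^{(j)}$.
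\end{proof}

\begin{proposition}\label{prop:closed}
Let $M$ be complete K\"ahler. Suppose that $f\in A^2(\tM)$ is an $L^2$ limit of closed $n$-forms, each supported over a compact set. Then $f$ is approximable by $A^2(M_j)$.
\end{proposition}

\begin{proof}
Let $u$ be an $L^2$ form of type $(n,0)$ on $M_j$. Write $u=u_0+u_1+u_2$, where $u_0$ is harmonic, $u_1\in\overline{dC_0^\infty}$ and $u_2\in\overline{d^*C_0^\infty}$. The Hodge star multiplies $u$ by a constant of modulus one and interchanges the last two spaces. Therefore $\|u_1\|=\|u_2\|=\dist(u,Z_j)$.

On a complete K\"ahler manifold the harmonic projection preserves bidegree, so $u_0\in A^2(M_j)$. Hence
\[
\dist(u,A^2(M_j))\le\sqrt2\,\dist(u,Z_j).
\]
It follows that $\delta_{A^2}(f)\le\sqrt2\,\delta_Z(f)$. The right side is zero by Lemma~\ref{lm:luck}.
\end{proof}

We turn to Theorem~\ref{th:zar}. By Hironaka's theorems, after removing an analytic subset we may assume that $M=X\setminus D$, where $X$ is compact K\"ahler and $D=\bigcup D_l$ is a simple normal crossing divisor.

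Choose finitely many charts $U_\nu=\{|z|<2\}$, where $|z|=\max|z_l|$, each relatively compact in a larger chart, such that the sets $\{|z|<1/2\}$ cover $X$. We require that in each chart, after renumbering, $D=\{z_1\cdots z_k=0\}$ and $D_l=\{z_l=0\}$. Put $x_l=-\log|z_l|$.

Fix a smooth function $\rho\ge1$ on $M$ that differs in each chart from $x_1+\dots+x_k$ by a function smooth across $D$. Let $h$ be a smooth Hermitian metric on $T_X(-\log D)$, viewed as a metric on $M$. In the coordinates
\begin{equation}\label{eq:coord}
x_l,\ \arg z_l\quad(l\le k),\qquad z_l\quad(l>k),
\end{equation}
the coefficients of $h$ are smooth functions of $z$ and form a uniformly positive matrix. We equip $M$ with a K\"ahler metric $\omega$ of Poincar\'e type \cite[\S3]{Zu}. It is complete, has finite volume, and satisfies
\begin{equation}\label{eq:poin}
\rho^{-2}h\lesssim\omega\lesssim h .
\end{equation}

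Let $M'\to M$ be a normal covering with group $G$, finite or infinite. We regard forms on $M'$ as forms on $M$ with values in the flat Hilbert bundle $\mathcal V$ whose fiber at a point is $\ell^2$ of its preimage. The pointwise norm $|\cdot|_h$ includes this $\ell^2$ norm. We write $\dim_G$ for the von Neumann dimension \cite[\S1.1]{L2}. For finite $G$ it is the usual dimension divided by $|G|$.

\begin{lemma}\label{lm:decay}
For $0<\eps<1$ there is a closed $G$-invariant subspace $\mathcal A_\eps\subset A^2(M')$ such that
\[
\dim_G\mathcal A_\eps^\perp\le C\eps,\qquad |f|_h\le Ce^{-\eps\rho}\|f\|\quad\text{for }f\in\mathcal A_\eps .
\]
The constant $C$ is independent of $\eps$ and of the covering.
\end{lemma}

\begin{proof}
In a chart, the monodromies of $\mathcal V$ around $D_1,\dots,D_k$ are commuting unitary operators. Write them as $e^{-2\pi iA_l}$, where $A_l$ is self-adjoint with spectral measure carried by $(0,1]$. Multiplying a flat multivalued frame by $z^A=\prod z_l^{A_l}$ gives a single-valued holomorphic frame, as in Deligne's canonical extension. So $f\in A^2(M')$ can be written as
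\[
f=z^Ag_\nu(z)\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_k}{z_k}\wedge dz_{k+1}\wedge\dots\wedge dz_n,
\]
where $g_\nu$ is single-valued and holomorphic with values in a fixed fiber. Since $A_l\le1$, we have $\int\|g_\nu\|^2\lesssim\|f\|^2$ for Lebesgue measure. Hence $g_\nu$ extends holomorphically to $U_\nu$, and $\|g_\nu\|\lesssim\|f\|$ on $\{|z|\le1\}$.

Let $Q_l$ be the spectral projection of $A_l$ for the interval $(0,\eps)$. The monodromy permutes the points of a fiber in orbits of a common length $N\le\infty$. Its spectral measure with respect to the $G$-trace is therefore uniform on the $N$-th roots of unity, or on the circle if $N=\infty$. Thus the range of $Q_l$ has $G$-dimension at most $\eps$. Define
\[
\mathcal A_\eps=\{f:\ Q_lg_\nu=0\text{ on }D_l\cap U_\nu\text{ for all }l,\nu\}.
\]

Let $f\in\mathcal A_\eps$, and decompose $g_\nu$ by the commuting projections $Q_l$ and $1-Q_l$. A component in the range of $Q_l$ is divisible by $z_l$. On the range of $1-Q_l$ we have $|z_l|^{A_l}\le|z_l|^\eps$ for $|z_l|\le1$. This gives the pointwise bound.

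For the codimension we use Siegel's argument. Fix $l$ and any $f\in A^2(M')$. Let $S(r)$ be the maximum of $\|Q_lg_\nu\|$ on $D_l\cap\{|z|\le r\}$, over all charts that meet $D_l$. We claim that $S(1)\le C_0S(1/2)$, with $C_0$ depending only on the charts.

Indeed, off $D$ we have $\|Q_lg_\nu\|\approx\big|\prod_b|z_b|^{-A_b}Q_lf\big|_h$. Consider a point near $D_l$ that lies in the polydisc of radius $3/2$ of two charts, and fix a small $\eta>0$ depending only on the charts. The factors $|z_b|^{-A_b}$ belonging to components at distance at least $\eta$ from the point are bounded, with bounded inverses. For each remaining component, $A_b$ is the same endomorphism of $\mathcal V$ in both charts, and the two functions $|z_b|$ are comparable. So the two values of $\|Q_lg_\nu\|$ are comparable. The claim follows, since the polydiscs of radius $1/2$ cover $X$.

Fix $m$ with $2^m>C_0$. If each $Q_lg_\nu|_{D_l}$ vanishes to order $m$ at the center of its chart, the Schwarz lemma gives $S(1/2)\le2^{-m}S(1)$. Then $S(1)=0$. So $\mathcal A_\eps$ is the kernel of the bounded equivariant map that sends $f$ to these jets. The target is a sum of a fixed number of ranges of the $Q_l$, and hence $\dim_G\mathcal A_\eps^\perp\le C\eps$.
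\end{proof}

\begin{lemma}\label{lm:cut}
If $f\in A^2(\tM)$ and $|f|_h\lesssim e^{-\eps\rho}$ for some $\eps>0$, then $f$ satisfies the hypothesis of Proposition~\ref{prop:closed}.
\end{lemma}

\begin{proof}
In the coordinates \eqref{eq:coord}, let $\xi_\nu=\sum_{l\le k}x_l\,\partial/\partial x_l$. If $\varphi$ is smooth across $D$, then $\xi_\nu\varphi=O(\sum|x_lz_l|)$ is bounded. It follows that $\xi_\nu\rho-\rho$ and the Lie derivative $\mathcal L_{\xi_\nu}h$ are bounded. Two local defining functions of $D_l$ differ by a unit, so $|\xi_\nu-\xi_\mu|_h$ is bounded on overlaps.

Let $\xi=\sum\chi_\nu\xi_\nu$, where $\{\chi_\nu\}$ is a partition of unity on $X$. Since $\sum d\chi_\nu=0$, the terms of $\mathcal L_\xi h$ that contain $d\chi_\nu$ involve only the differences $\xi_\nu-\xi_\mu$. Hence
\[
|\xi|_h\le C\rho,\qquad|\xi\rho-\rho|\le C,\qquad|\mathcal L_\xi h|_h\le C .
\]
As $\rho$ is proper, the flow $\Phi_s$ of $\xi$ exists for all $s\ge0$. On $W=\{\rho>2C\}$ it satisfies $\rho\circ\Phi_s\ge e^{s/2}\rho$ and $\Phi_s^*h\le e^{Cs}h$.

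Lift the flow to $\tM$. Over $W$ we then have
\[
|\Phi_s^*f|_h+|\Phi_s^*(\xi\lrcorner f)|_h\lesssim e^{Cs}\exp\big(-\tfrac\eps2e^{s/2}\rho\big).
\]
So the integral $\eta=-\int_0^\infty\Phi_s^*(\xi\lrcorner f)\,ds$ converges uniformly, and $|\eta|_h\lesssim e^{-\eps\rho/4}$. Since $df=0$, Cartan's formula gives $d\eta=f$ over $W$.

Let $\kappa$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $R$ the form
\[
f_R=\kappa(\rho/R)f+d\big(\kappa(\rho/R)\big)\wedge\eta
\]
is closed and supported over $\{\rho\le2R\}$. The difference $f-f_R$ vanishes over $\{\rho<R\}$. By \eqref{eq:poin} it satisfies $|f-f_R|_\omega\lesssim\rho^ne^{-\eps\rho/4}$. Since $\omega$ has finite volume, $f_R\to f$ in $L^2$.
\end{proof}

We can now finish the proof of Theorem~\ref{th:zar}. Apply Lemma~\ref{lm:decay} with $M'=\tM$. The intersection of the spaces $\mathcal A_\eps^\perp$ has $\Gamma$-dimension zero, so it is zero. Thus the $\mathcal A_\eps$ span a dense subspace of $A^2(\tM)$. Their elements are approximable by $A^2(M_j)$, by Lemma~\ref{lm:cut} and Proposition~\ref{prop:closed}. Lemma~\ref{lm:crit} gives the theorem.

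\section{Complete K\"ahler manifolds}\label{sec:main}

Throughout this section $(M,\omega)$ is complete K\"ahler and satisfies (A). We begin with the first assertion of Theorem~\ref{th:main}(ii).

\begin{proposition}\label{prop:van}
If $\tM$ has no nonzero $L^2$ harmonic $(n,1)$-form, then the tower is Bergman stable.
\end{proposition}

\begin{proof}
We use the Donnelly--Fefferman estimate \cite{DF} in the form given in \cite[Lemma~6.2]{CF}, which requires only (A). It provides a compact set $L\subset M$ and a constant $C_1$, both independent of $j$, such that
\[
\|v\|^2\le C_1\Big(\|\bar\partial v\|^2+\|\bar\partial^*v\|^2+\int_{L_j}|v|^2\Big)
\]
for all $(n,1)$-forms $v$ on $M_j$ in the domains of $\bar\partial$ and $\bar\partial^*$.

Let $\lambda<1/(2C_1)$. Then $\|v\|^2\le2C_1\int_{L_j}|v|^2$ on the range of $E_j^{n,1}[0,\lambda]$. Moreover $\bar\partial$ maps the range of $E_j^{n,0}(0,\lambda]$ injectively into this range. Hence
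\[
\rank E_j^{n,0}(0,\lambda]\le2C_1\tr\big(1_{L_j}E_j^{n,1}[0,\lambda]\big).
\]
By Lemma~\ref{lm:spec}(i) and the hypothesis, \eqref{eq:small} holds for $(n,0)$-forms. Now apply Lemmas~\ref{lm:spec}(ii) and \ref{lm:crit}.
\end{proof}

The second assertion of (ii) is a vanishing theorem of Grauert--Riemenschneider type, proved by a standard argument (compare \cite{Ta}).

\begin{lemma}\label{lm:gr}
Suppose that a connected complete K\"ahler manifold carries a negative $C^2$ plurisubharmonic function $\varphi$ that is strictly plurisubharmonic at one point. Then it has no nonzero $L^2$ harmonic $(n,1)$-form.
\end{lemma}

\begin{proof}
Such a form equals $\omega\wedge\sigma$, where $\sigma$ is an $L^2$ harmonic $(n-1,0)$-form. By completeness $\sigma$ is closed, hence holomorphic. So $T=i^{(n-1)^2}\sigma\wedge\bar\sigma$ is closed and positive.

The function $u=e^\varphi$ satisfies $i\partial u\wedge\bar\partial u\le\ddb u$. For a cut-off $\chi$ with compact support, Stokes' formula and the Schwarz inequality give
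\[
I:=\int\chi^2\,\ddb u\wedge T\le2I^{1/2}\Big(\int i\partial\chi\wedge\bar\partial\chi\wedge T\Big)^{1/2}.
\]
Thus $I\lesssim\sup|d\chi|^2\,\|\sigma\|^2$. Letting $\chi\to1$ with $\sup|d\chi|\to0$, we get $\ddb u\wedge T=0$. So $\sigma$ vanishes on an open set, and therefore everywhere.
\end{proof}

To treat the case $\psi_\infty=-\infty$ we reduce it to Theorem~\ref{th:zar}. We use the following theorem of Marinescu and Dinh \cite[Theorem~1.2]{MD}. Let $W$ be a complex manifold of dimension at least two with a smooth, proper, strictly plurisubharmonic map $\psi\colon W\to(-\infty,b)$. Then the end where $\psi\to-\infty$ can be filled in by a compact set $P$, so that $\widehat W=W\cup P$ is a normal Stein space with isolated singularities and $P\cup\{\psi\le b'\}$ is compact for every $b'<b$. Extended by $-\infty$ on $P$, the function $\psi$ is plurisubharmonic. Thus $P$ is complete pluripolar.

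\begin{proposition}\label{prop:comp}
Let $M$ be noncompact, with $n\ge2$ and $\psi_\infty=-\infty$. Then $M$ is the complement of a closed pluripolar set in a manifold $M^*$ that satisfies the hypothesis of Theorem~\ref{th:zar}. Every tower on $M$ is the restriction of a tower on $M^*$.
\end{proposition}

\begin{proof}
After an approximation in the fine $C^2$ topology, we may assume that $\psi$ is smooth. Choose a compact set $L$ such that $\psi$ is defined near $\overline{M\setminus L}$. Let $b<\min_{\partial L}\psi$ be a regular value, and put $W=\{x\notin L:\psi(x)<b\}$. This set has compact complement and finitely many components. Filling them in, we obtain a compact normal space $\widehat M=M\cup P$. Let $M^*$ be its regular part.

\emph{The tower extends.} The manifold $W_j=q_j^{-1}(W)$, with the function $\psi\circ q_j$, also has a normal Stein completion $\widehat W_j=W_j\cup P_j$. Embed $\widehat W$ in some $\C^N$. The components of $q_j$ are bounded near the pluripolar set $P_j$. So $q_j$ extends to a holomorphic map $\widehat W_j\to\widehat W$, under which $P_j$ is the preimage of $P$. This map is proper, and it is finite because $\widehat W_j$ is Stein.

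By purity of the branch locus \cite{GR}, its branch locus in the regular part of $\widehat W$ is empty or a hypersurface. In the second case, by the Remmert--Stein theorem, the closure of this hypersurface would be an analytic set of dimension $n-1>0$ contained in the compact set $P$. That is impossible in a Stein space. So each $M_j$ extends to an unramified covering of $M^*$.

The kernel of the surjection $\pi_1(M)\to\pi_1(M^*)$ therefore maps into every $\Gamma_j$, and so maps trivially to $\Gamma$. Hence the whole tower extends.

\emph{The compactification is bimeromorphically K\"ahler.} Let $\pi\colon X\to\widehat M$ be a resolution by blow-ups that is an isomorphism over $M^*$. Near $\pi^{-1}(P)$, the function $\psi\circ\pi$ is plurisubharmonic and has $\pi^{-1}(P)$ as its polar set. Since $\omega\le C\,\ddb\psi$, the form $\omega$ has finite mass there. By the Skoda--El Mir theorem \cite[III.2.3]{De}, its extension $\widehat\omega$ by zero is a closed positive current on $X$.

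Let $\varphi$ be a smooth strictly plurisubharmonic function on $\widehat W$, and let $\chi\in C_0^\infty(\widehat W)$ equal $1$ near $P$. For large $A$ we have
\[
A\widehat\omega+\ddb\,\pi^*(\chi\varphi)\ge\pi^*\beta
\]
for some positive Hermitian form $\beta$ on $\widehat M$. A $\pi$-ample line bundle has a curvature form $\Theta$ with $\pi^*\beta+\eps\Theta>0$ for small $\eps>0$. Adding $\eps\Theta$ to the left side gives a closed current on $X$ that dominates a Hermitian metric. A compact manifold with such a current is bimeromorphic to a K\"ahler manifold \cite[Theorem~3.4]{DP}. Finally, $M^*$ is Zariski open in $X$.
\end{proof}

It remains to prove Theorem~\ref{th:main}(i). Let $L$ be a nonempty compact set such that $\psi$ is defined near $\overline{M\setminus L}$.

Suppose that $\psi_\infty=+\infty$. For small $\eps>0$, the function $u=-e^{-\eps\psi}$ is negative and strictly plurisubharmonic, and its supremum on $M\setminus L$ is $0$. Let $b=\max_{\partial L}u<0$. Choose a smooth convex function $\tau$ that vanishes on $(-\infty,b/2]$ and has $\tau'>0$ on $(b/2,\infty)$. Extend $\tau(u)$ by zero over $L$. The result is a bounded plurisubharmonic function on $M$ that is strictly plurisubharmonic somewhere. Subtract a constant, lift to $\tM$, and apply (ii).

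Suppose that $\psi_\infty=-\infty$. If $M$ is compact, apply Theorem~\ref{th:zar}. If $M$ is noncompact and $n\ge2$, apply Proposition~\ref{prop:comp} and then Theorem~\ref{th:zar} on $M^*$. If $n=1$, we may assume that $\Gamma$ is infinite, so that $\tM$ has infinite area. An $L^2$ harmonic $(1,1)$-form is a constant multiple of $\omega$, hence zero, and Proposition~\ref{prop:van} applies.

Finally, suppose that the Ricci curvature is bounded below and that $\psi_\infty$ is finite. Choose points $x_k\to\infty$ with $\psi(x_k)\to\psi_\infty$, and let $r_k$ be the distance to $x_k$. By (A), the trace of the Hessian of $\psi$ has a positive lower bound. By the Laplacian comparison theorem, there is $\delta>0$, independent of $k$, such that $\psi-\delta r_k^2$ is subharmonic on the unit ball about $x_k$ for large $k$. The maximum principle gives a point of the unit sphere about $x_k$ at which $\psi\ge\psi(x_k)+\delta$. Thus $\psi_\infty\ge\psi_\infty+\delta$, a contradiction. This completes the proof of Theorem~\ref{th:main}.

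\section{Appendix: Applications}\label{sec:app}

Theorem~\ref{th:zar} applies to every smooth arithmetic quotient of a bounded symmetric domain and to every hypersurface complement in projective space, with an arbitrary top manifold. It also gives equality in Kazhdan's inequality for these towers. Here $\dim A^2(M_j)$ is the geometric genus of any smooth compactification of $M_j$ that extends the covering as a branched covering.

\begin{proposition}
Under the hypothesis of Theorem~\ref{th:zar},
\[
\lim_{j\to\infty}\frac{\dim A^2(M_j)}{[\Gamma:\Gamma_j]}=\int_MK_{\tM}.
\]
\end{proposition}

\begin{proof}
We may assume that $M=X\setminus D$ as in Section~\ref{sec:zar}. The quotient on the left is $\int_MK_{M_j}$, and $K_{M_j}\to K_{\tM}$ locally uniformly. So it suffices to show that no mass escapes to $D$.

Apply Lemma~\ref{lm:decay} to $M'=M_j$. The space $\mathcal A_\eps^\perp$ contributes at most $C\eps$ to $\int_MK_{M_j}$. On $\mathcal A_\eps$, evaluation at a point of $M$ has rank at most $N_j$ and norm at most $Ce^{-\eps\rho}$. Hence, for all $j$,
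\[
\int_{\{\rho>R\}}K_{M_j}\le C\eps+C\int_{\{\rho>R\}}e^{-2\eps\rho}\,dV_h .
\]
Let $R\to\infty$ and then $\eps\to0$.
\end{proof}

The last proposition shows that the dimension in Theorem~\ref{th:ex} cannot be lowered. We make no claim of novelty for it. The arXiv version of \cite{CF} assumes that the base is hyperbolic or the top simply connected, but the abstract of the published version states the result without this restriction.

\begin{proposition}\label{prop:rs}
Every tower of coverings on a Riemann surface is Bergman stable.
\end{proposition}

\begin{proof}
A compact base is covered by Theorem~\ref{th:zar}, and a base with a Green function by \cite[Theorem~1.2]{CF}. For a parabolic base we use the metric from \cite[\S6]{CF}. By \cite{Na}, there is a harmonic function $u$ outside a compact set with $u\to+\infty$ at infinity. Adding to $-u$ a bounded Green potential on the complement of a closed disc gives a smooth strictly subharmonic function $\varphi$, defined outside a compact set, with $\varphi\to-\infty$.

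Put $\psi=-\log(-\varphi)$ near infinity, and let $\omega$ be a metric equal to $\ddb\psi$ there. Then $i\partial\psi\wedge\bar\partial\psi\le\omega$ near infinity and $\psi\to-\infty$. So $\omega$ is complete, (A) holds, and Theorem~\ref{th:main}(i) applies.
\end{proof}

\end{document}
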